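\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dX}{\dot{\mathcal X}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Br}{\mathrm{Br}}
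\newcommand{\eff}{\mathrm{eff}}

\title{Scattering by oscillatory potentials with interfaces:\\ expansions to all orders, uniformly in the wave number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the small $\eps$ behavior of the transmission coefficient $t^\eps(k)$ of
\[
H_\eps=-\partial_x^2+V_0+q(x,x/\eps)
\]
on the whole real $k$-axis. The background $V_0$ is any real measure with a finite first moment. The microstructure $q$ is periodic with mean zero in its second variable, and may jump across finitely many interfaces.

If $q$ has $N$ integrable derivatives between the interfaces, with finite first moments, we construct an effective problem which reproduces $t^\eps(k)$ with relative error $\cO(\eps^N/\jb k)$ for all $k$. This includes the Bragg resonances $k\approx\pi j/\eps$ and the threshold $k=0$. When $V_0$ has a zero-energy resonance, one real number has to be retained exactly, and we show why. In that case interfaces can make a bound state appear and disappear infinitely often as $\eps\to0$.

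Through second order the expansion is given in closed form, with an optimal $\cO(\eps^3)$ remainder. It extends the expansion of Duch\^ene and Weinstein, and corrects it by a term describing double scattering at the interfaces.
\end{abstract}

\noindent{\bf Key words.} Schr\"odinger operator, transmission coefficient, homogenization, interface correctors, Bragg resonance, zero-energy resonance

\noindent{\bf AMS subject classifications.} 34L25, 34C29, 34E13, 35B27

\section{Introduction}

A wave whose wavelength is long compared with a periodic microstructure sees, to leading order, only the average of the medium. The microstructure shows itself in the correctors. These are sensitive to the position at which a boundary or an interface cuts the period cell, as is well known for elliptic problems on bounded domains~\cite{SV,MV}.

We consider this question for the scattering problem
\begin{equation}\label{schro}
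(H_\eps-k^2)u\equiv\Big(-\frac{d^2}{dx^2}+V^\eps-k^2\Big)u=0,\qquad V^\eps=V_0+q_\eps,\qquad q_\eps(x)=q(x,x/\eps).
\end{equation}
Duch\^ene and Weinstein~\cite{DW} showed that jumps of $q$ and Dirac masses in $V_0$ contribute to $t^\eps(k)$ through correctors which oscillate as $\eps\to0$. Their main theorem is an expansion through order $\eps^2$. It assumes that $V^\eps\ge0$ and that $\jb x^\rho q$ is square integrable for some $\rho>8$. The wave number lies in a compact set, which must avoid $0$ if $V_0$ has a zero-energy resonance. The remainder is stated to be $\cO(\eps^\beta)$ for some $\beta>2$, with $\beta=3$ for compactly supported potentials.

Later work on \eqref{schro} went further for smooth microstructures. Duch\^ene, Vuki\'cevi\'c and Weinstein~\cite{DVW} compared $t^\eps$ with the transmission coefficient of an effective potential $V_0-\eps^2\Lambda$. For $V_0=0$ they proved that the difference tends to zero uniformly in $k\in\RR$, and they found a universal limit on the scale $k\sim\eps^2$. Drouot~\cite{Dr} expanded Fredholm determinants and resonances to all orders, for smooth compactly supported potentials in odd dimensions and bounded spectral parameter. Eigenvalue asymptotics are due to Borisov and Gadyl'shin~\cite{BG1,BG2} and, in other scalings, to Duch\^ene and Raymond~\cite{DR}. Higher order boundary correctors for bounded periodic scatterers are studied in~\cite{CGMP,CG}. These results leave open the following question.

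\medskip
\noindent{\it In the presence of interfaces and singularities, can $t^\eps(k)$ be described to every order in $\eps$, for all real $k$ at once?}
\medskip

There are two obstacles. Near $k=\pi j/\eps$ the wave resonates with the $j$th harmonic of $q$, and the usual two-scale expansion breaks down. Near $k=0$ the Wronskian of the Jost solutions may vanish, so that small errors in the potential are amplified. We overcome both.
\begin{enumerate}
\item Theorem~\ref{thm:two} gives the second order expansion in closed form, uniformly in $k$, with an optimal $\cO(\eps^3)$ remainder. The potential may change sign, $V_0$ may be any measure with a first moment, and $q$ may decay as slowly as $|x|^{-1-\delta}$. Two new terms of order $\eps^2$ appear. One is due to Bragg reflection. The other is present even at fixed $k$, and is missing from~\cite[Theorem~2.1]{DW}; see section~\ref{sec:examples}.
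\item Theorem~\ref{thm:all} approximates $t^\eps$ to any order, with an error which is uniform on the whole real line. Corollary~\ref{cor:series} converts this into expansions in powers of $\eps$.
\item Theorem~\ref{thm:threshold} describes the threshold when $V_0$ has a zero-energy resonance. In the smooth setting of~\cite{BG1,DVW} a real microstructure always binds a state. With interfaces, binding depends on the phases $a/\eps$ at the interface points $a$, and can switch on and off infinitely often.
\end{enumerate}

Our main tool is a change of unknown of the kind used in averaging theory~\cite{BM,HL}; a scalar normal form for smooth $q$ appears in~\cite{DR}. We carry it out in each Brillouin zone, with bounds independent of the zone, and we let it jump at the interfaces. At the threshold we compare Jost solutions with zero-energy solutions through their Wronskians, an idea from the low-energy analysis of Klaus~\cite{Kl} and Aktosun and Klaus~\cite{AK}.

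\medskip
\noindent{\bf Outline of paper:} Section~\ref{sec:main} contains the hypotheses, the theorems and some examples. Section~\ref{sec:background} sets up scattering theory for first order systems with measure coefficients. The effective problem is constructed in section~\ref{sec:homog}, and the theorems are proved in section~\ref{sec:rigorous}. Two lemmas on Jost solutions are proved in Appendix~\ref{app}.

\section{Main results and Discussion}\label{sec:main}

We write $\TT=\RR/\ZZ$, $\jb x=(1+x^2)^{1/2}$ and $[F]_a=F(a+)-F(a-)$. Given a finite set $\Sigma\subset\RR$ of {\it interfaces}, ``piecewise'' means on the closure of each component of $\RR\setminus\Sigma$. Derivatives in $x$ of piecewise regular functions are taken on these components. Let $N\ge1$ be an integer.

\medskip
\noindent{\bf Hypotheses (V$_N$)}
\begin{enumerate}
\item $V_0$ is a real measure with $\int\jb x\,|V_0|(dx)<\infty$.
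\item $q(x,y)=\sum_{j\ne0}q_j(x)e^{2\pi ijy}$ is real, $1$-periodic in $y$, and has mean zero in $y$.
\item The map $x\mapsto q(x,\cdot)\in L^1(\TT)$ is piecewise $W^{N,1}_{loc}$, tends to zero as $|x|\to\infty$, and
\[
\sum_{l=1}^N\int_\RR\jb x\,\|\partial_x^lq(x,\cdot)\|_{L^1(\TT)}\,dx<\infty .
\]
\end{enumerate}
The last condition implies that $\|q(x,\cdot)\|_{L^1(\TT)}$ is integrable and $\cO(1/\jb x)$. In particular
\begin{equation}\label{qdecay}
\int_\RR\big(\|q(x,\cdot)\|_{L^1(\TT)}+\jb x\|q(x,\cdot)\|_{L^1(\TT)}^2\big)\,dx<\infty .
\end{equation}
We also fix a splitting $V_0=V_{reg}\,dx+\mu$, where $V_{reg}$ is real and piecewise $W^{N,1}$, with $\jb x\partial_x^lV_{reg}\in L^1$ for $0\le l\le N$. The choice $V_{reg}=0$ is always allowed.

The Jost solutions $f^\eps_\pm(x;k)$ of \eqref{schro} are defined by $e^{\mp ikx}(f^\eps_\pm,\partial_xf^\eps_\pm)\to(1,\pm ik)$ as $x\to\pm\infty$. Their existence at $k=0$ is part of Proposition~\ref{prop:eff}. Their Wronskian determines the transmission coefficient:
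\[
W^\eps(k)=f^\eps_+\partial_xf^\eps_--f^\eps_-\partial_xf^\eps_+,\qquad t^\eps(k)=-2ik/W^\eps(k).
\]
Let $f_\pm$, $W_0$, $t_0$ be the same objects for $V_0$, and set $e_\pm=t_0f_\pm$ and $g=f_+f_-$. We call $V_0$ {\it generic} if $W_0(0)\ne0$. The outgoing Green's function of $V_0$ is
\[
R(x,x')=f_-(\min(x,x'))\,f_+(\max(x,x'))/W_0 .
\]
We write $K(x,\cdot)$ for the solution of $-u''+V_0u=k^2u$ with $u(x)=0$ and $u'(x)=1$.

Let $q^{(1)},q^{(2)},q^{(3)}$ be the successive mean-zero primitives of $q$ in $y$, and put
\[
Q=q^{(2)},\qquad \Lambda(x)=\int_\TT q^{(1)}(x,y)^2\,dy,\qquad \gamma_a=-\big[q^{(1)}(\cdot,a/\eps)\big]_a\quad(a\in\Sigma).
\]
Finally, let $j$ be the integer nearest to $\eps k/\pi$, taking the one of smaller modulus in case of a tie. The resonant harmonic is $b(x)=q_j(x)e^{2\pi ijx/\eps}$, where $q_0=0$. Define
\[
\Br^\eps(k)=\iint_{x<x'}e^{2ik(x'-x)}\Big\{b(x)\overline{b(x')}\,dx\,dx'+b(x)\,dx\,V_0(dx')+V_0(dx)\,\overline{b(x')}\,dx'\Big\}.
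\]
This is bounded uniformly in $\eps$ and $k$. Terms containing it are absent when $|k|\le\pi/(2\eps)$.

\begin{theorem}\label{thm:two}
Assume {\bf(V$_2$)}. As $\eps\to0$,
\begin{equation}\label{texp}
t^\eps(k)=t_0+\eps\,t_1^\eps+\eps^2\big(t_2^{hom}+t_2^{sing}+t_2^{int}\big)-\frac{\Br^\eps(k)}{4k^2}+t^\eps_{rem},
\end{equation}
where
\begin{align*}
t_1^\eps&=\frac1{2ik}\sum_{a\in\Sigma}\gamma_a\,e_+(a)e_-(a),\qquad\qquad t_2^{hom}=-\frac1{2ik}\int_\RR\Lambda\,e_+e_-\,dx,\\
t_2^{sing}&=\frac1{2ik}\sum_{a\in\Sigma}\big[\partial_x\big(Q(\cdot,a/\eps)e_+e_-\big)\big]_a+\frac1{ik}\int_{\RR\setminus\Sigma}Q(x,x/\eps)\,e_+e_-\,V_0(dx),\\
t_2^{int}&=-\frac1{2ik}\sum_{a,a'\in\Sigma}\gamma_a\gamma_{a'}\,e_-(a)R(a,a')e_+(a').
\end{align*}
The remainder is $o(\eps^2)$, and it is $\cO(\eps^3)$ if {\bf(V$_3$)} holds. These bounds are uniform on $\RR\setminus\{0\}$ if $V_0$ is generic, and on $\{|k|\ge k_0\}$ for every $k_0>0$ otherwise.

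Whether or not $V_0$ is generic,
\begin{equation}\label{Wexp}
W^\eps(k)=W_0+\eps W_1^\eps+\eps^2W_2^\eps+\frac{\Br^\eps(k)}{2ik}+\jb k\,W^\eps_{rem},
\end{equation}
where $W^\eps_{rem}$ obeys the same bounds uniformly in $k\in\RR$, $W_1^\eps=\sum_a\gamma_ag(a)$, and
\begin{multline*}
W_2^\eps=-\int_\RR\Lambda g\,dx+\sum_a\big[\partial_x(Q(\cdot,a/\eps)g)\big]_a+2\int_{\RR\setminus\Sigma}Q(x,x/\eps)\,g\,V_0(dx)\\
+\sum_{a<a'}\gamma_a\gamma_{a'}f_-(a)K(a,a')f_+(a').
\end{multline*}
\end{theorem}

\begin{itemize}
\item[(a)] $t_1^\eps$ and $t_2^{hom}$ are the correctors found in~\cite{DW}. So is $t_2^{sing}$, apart from the contribution of the absolutely continuous part of $V_0$.
\item[(b)] To first order, the interface $a$ acts as a Dirac mass of strength $\eps\gamma_a$. The term $t_2^{int}$ is the second Born term of these masses.
\item[(c)] The Bragg term is $\cO(\eps^2)$, and is the leading second order effect near $k=\pi j/\eps$, $j\ne0$.
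\end{itemize}

\begin{remark}\label{rem:DW}
The potentials of~\cite{DW} satisfy {\bf(V$_2$)}. There $q$ is bounded in $C^3$ piecewise, with values in $L^2(\TT)$, and $\jb x^\rho q\in L^2$ with $\rho>8$. Interpolation shows that the $H^2$ norm of $q$ on the unit interval around $x$ is $\cO(\jb x^{-8/3})$. For this class the remainder in \eqref{texp} is $\cO(\eps^{9/4})$; see section~\ref{sec:two}.
\end{remark}

To reach higher orders we use an {\it effective problem}, defined in \eqref{recursion} and \eqref{BN} by a finite recursion. It is a $2\times2$ first order system whose bulk coefficients do not depend on the fast variable. The phase $x/\eps$ enters only at the interfaces and on the support of $\mu$. We denote its Wronskian by $W_N^\eff(k)$, and we set
\[
\omega_\eps=W^\eps(0)\in\RR .
\]
If $V_0$ is not generic and $|k|\le1$, let $\alpha_N(k)$ be the bounded function computed from the effective problem in section~\ref{sec:small}. In all other cases put $\alpha_N(k)=0$. Define
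\begin{equation}\label{teff}
t_N^\eff(k)=\frac{-2ik}{W_N^\eff(k)+\alpha_N(k)\big(\omega_\eps-W_N^\eff(0)\big)} .
\end{equation}

\begin{theorem}\label{thm:all}
Assume {\bf(V$_N$)}. There are $C,\eps_0>0$ such that, for $0<\eps\le\eps_0$,
\begin{align}
|W^\eps(k)-W_N^\eff(k)|&\le C\eps^N&&\text{for all }k\in\RR,\label{WN}\\
\Big|\frac{t^\eps(k)}{t_N^\eff(k)}-1\Big|&\le C\,\frac{\eps^N}{\jb k}&&\text{for all }k\in\RR\setminus\{0\}.\label{tN}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:series}
Assume {\bf(V$_N$)}, and suppose that $\mu$ is a finite sum of Dirac masses. Let $\Omega=\Sigma\cup\operatorname{supp}\mu$ and $\theta^\eps=(a/\eps)_{a\in\Omega}\in\TT^\Omega$. There are functions $t_{j,n}(\kappa,\theta)$, independent of $\eps$ and continuous in $\theta$, such that
\[
t^\eps\Big(\frac{\pi j}\eps+\kappa\Big)=\sum_{n=0}^{N-1}\eps^n\,t_{j,n}(\kappa,\theta^\eps)+\cO(\eps^N),
\]
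uniformly for $j\in\ZZ$ and $\kappa$ in a bounded set. If $j=0$ and $V_0$ is not generic, a neighborhood of $\kappa=0$ is excluded.
\end{corollary}

\begin{remark}\label{rem:slow}
Away from the threshold and the Bragg resonances, less decay suffices. Drop the weights $\jb x$ from all the hypotheses, and assume $q\in L^2(\RR;L^1(\TT))$. Then Theorems~\ref{thm:two} and~\ref{thm:all} hold for $k_0\le|k|\le\pi/(2\eps)$, with $\alpha_N=0$. The proofs are the same, with the weight $w$ of section~\ref{sec:background} equal to $1$. Square integrability is the condition needed for $\Lambda$ to be integrable.
\end{remark}

Now suppose that $V_0$ is not generic. Then there is a real bounded solution $\psi$ of $-\psi''+V_0\psi=0$, with nonzero limits $\psi_\pm$ at $\pm\infty$. We normalize it by $\psi_+^2+\psi_-^2=1$, and define
\[
\rho_\eps=-\psi_+\psi_-\,\omega_\eps,\qquad \Gamma(\tau)=-\sum_{a\in\Sigma}\psi(a)^2\big[q^{(1)}(\cdot,a\tau)\big]_a .
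\]

\begin{theorem}\label{thm:threshold}
Assume {\bf(V$_2$)}, and let $V_0$ be non-generic. Then $t_0(0)=2\psi_+\psi_-\ne0$ and
\begin{equation}\label{rho}
\rho_\eps=-\eps\,\Gamma(1/\eps)-\eps^2\psi_+\psi_-W_2^\eps(0)+o(\eps^2).
\end{equation}
\begin{enumerate}
\item[(i)] Uniformly in $k\in\RR\setminus\{0\}$, as $\eps\to0$,
\[
t^\eps(k)=t_0(k)\,\frac{k}{k-i\rho_\eps}\,(1+o(1)).
\]
\item[(ii)] There is $\delta>0$ such that the following holds for small $\eps$. If $\rho_\eps\le0$, then $H_\eps$ has no eigenvalue in $(-\delta,0)$. If $\rho_\eps>0$, it has exactly one, equal to $-\rho_\eps^2(1+o(1))$.
\item[(iii)] If $0\notin\Sigma$ and $\Gamma\not\equiv0$, then $\rho_\eps$ changes sign infinitely often as $\eps\to0$, and vanishes along a sequence $\eps_n\to0$. Moreover
\[
\liminf_{\eps\to0}\,\sup_{k\ne0}|t^\eps-t_0|=0,\qquad \limsup_{\eps\to0}\,\sup_{k\ne0}|t^\eps-t_0|=|t_0(0)| .
\]
\end{enumerate}
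\end{theorem}

\begin{remark}\label{rem:exact}
Part (iii) explains why \eqref{teff} retains the exact number $\omega_\eps$. For $\eps=\eps_n$, the transmission coefficient is uniformly close to $t_0$. Add to $V^{\eps_n}$ a mass $\eta\delta_{x_0}$, at a point where $f_+^{\eps_n}(x_0;0)\ne0$. The zero-energy Wronskian becomes $\eta f^{\eps_n}_+f^{\eps_n}_-(x_0;0)\ne0$, so the transmission coefficient now vanishes at $k=0$, however small $\eta\neq0$ is. Thus a change in the potential which is smaller than every power of $\eps$ can change $t^\eps$ by order one.

If the term containing $\alpha_N$ is omitted from \eqref{teff}, the relative error is $\cO(\eps^N/(|k|+|\omega_\eps|))$, by \eqref{WN} and \eqref{lower}. When $\Sigma$ is empty, $V_0$ is absolutely continuous and $q\not\equiv0$, formula \eqref{rho} gives $\rho_\eps\sim\eps^2\int\Lambda\psi^2>0$, as in~\cite{BG1,DVW}. The omission then costs two powers of $\eps$.
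\end{remark}

\subsection{Three model structures}\label{sec:examples}

Let $\phi$ vanish outside $[0,1]$ and be smooth on $[0,\infty)$, with $\phi(0)=1$ and $|\phi|\le1$.
\begin{enumerate}
\item {\it The term $t_2^{int}$ cannot be omitted.} With a single interface, $t_2^{int}=(t_1^\eps)^2/t_0$. Take $q=\phi(x)\sin2\pi y$, and let $V_0\ge0$ be smooth and compactly supported, with $V_0\ge1$ on $[0,1]$. All the hypotheses of~\cite{DW} hold, and $\gamma_0=1/(2\pi)$. For real $k\ne0$ the functions $e_\pm$ have no zeros, so $t_2^{int}$ is a nonzero constant. The remainder in~\cite[Theorem~2.1]{DW} is therefore of exact order $\eps^2$ in this example. The term is contained in the quadratic functional of~\cite[Theorem~2.2]{DW}, and is lost when that functional is expanded in $\eps$.

As a check, take $V_0=0$ and $k$ fixed. Then $t_1^\eps$, $t_2^{hom}$ and $t_2^{sing}$ are purely imaginary, and without $t_2^{int}$ the expansion would give $|t^\eps|>1$.

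\item {\it The remainder $\cO(\eps^3)$ is optimal.} Take $V_0=0$, $q=z\,x^2\phi(x)\sin2\pi y$ and $k$ fixed. The proof of \eqref{Wexp} applies to complex $|z|\le2$, so $\eps^{-3}\jb kW^\eps_{rem}$ is a bounded family of holomorphic functions of $z$. Its derivative at $z=0$ is
\[
\eps^{-3}\int x^2\phi(x)\sin(2\pi x/\eps)\,dx\longrightarrow-2/(2\pi)^3 .
\]
By Vitali's theorem, the remainder cannot be $o(\eps^3)$ for every $z\in[-1,1]$.

\item {\it A truncated cosine.} Let $V^\eps=\mathbf 1_{[-1,1]}(x)\cos(2\pi x/\eps)$, a structure considered in~\cite{DW}. Here $\psi^2=1/2$ and
\[
\rho_\eps=-\frac{\eps}{2\pi}\sin\frac{2\pi}\eps+\cO(\eps^2).
\]
The bound state near zero is alternately present and absent, and its energy can be of order $\eps^2$, compared with $\eps^4$ for a smooth envelope. At $k=\pi/\eps$, the Bragg term in \eqref{texp} equals $-\eps^2/(8\pi^2)$.
\end{enumerate}

\section{Background on scattering for first order systems}\label{sec:background}

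For a real finite measure and real $k\ne0$, the Jost solutions exist and
\begin{equation}\label{unit}
W(-k)=\overline{W(k)},\qquad |W(k)|\ge2|k| .
\end{equation}
The inequality is $|t|\le1$, which follows from the constancy of Wronskians exactly as for integrable potentials~\cite{DT}. By this symmetry we need only two regimes: $k>1$, and $|k|\le1$ with $\Im k\ge0$. Quantities defined for $k>1$ are extended to $k<-1$ by conjugation.

Let $\eps\le1$, $\lambda=\max(1,|k|)$ and $k=\pi j/\eps+\kappa$, so that $|\eps\kappa|\le\pi/2$. For $|k|\le1$ we have $j=0$ and $\kappa=k$. Set
\[
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\[
A=\begin{pmatrix}0&1\\-k^2&0\end{pmatrix},\ \ w(x)=\jb x\quad\text{if }|k|\le1;\qquad\qquad A=\kappa J,\ \ w(x)=1\quad\text{if }k>1 .
\]
For a matrix-valued measure $\bB$, put $\|\bB\|=\int w\,d|\bB|$ and consider the equations
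\begin{equation}\label{sys}
dZ=(A\,dx+\bB)\,Z(x-),\qquad d\Xi=-\Xi(x+)\,(A\,dx+\bB).
\end{equation}
Here $Z$ is a column and $\Xi$ a row, both right continuous and locally of bounded variation. The product $\Xi Z$ is constant.

Equation \eqref{schro} is equivalent to either equation in \eqref{sys}, through
\begin{equation}\label{rot}
Z=e^{-\pi jJx/\eps}\binom{u}{u'/\lambda},\qquad \Xi=(-u'/\lambda,\ u)\,e^{\pi jJx/\eps},\qquad \bB=G(x/\eps)V^\eps,
\end{equation}
where
\[
G(y)=\lambda^{-1}e^{-\pi jyJ}Ee^{\pi jyJ}.
\]
The matrix $G$ is $1$-periodic and has norm $1/\lambda$. The rotation in \eqref{rot} replaces $k$ by $\kappa$, which is at most half the frequency of the first Bragg resonance.

The vectors $v_-=(1,-ik/\lambda)^{\top}$ and $v_+=(-ik/\lambda,1)$ satisfy $Av_-=-i\kappa v_-$ and $v_+A=-i\kappa v_+$. Hence $\cG(\tau)=e^{i\kappa\tau}e^{\tau A}$ satisfies
\begin{equation}\label{Gfacts}
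\cG(\tau)v_-=v_-,\qquad v_+\cG(\tau)=v_+,\qquad |\cG(\tau)|\le Cw(\tau)\quad(\tau\ge0).
\end{equation}

\begin{lemma}\label{lem:jost}
Let $\|\bB\|<\infty$. There are unique solutions of \eqref{sys} with $e^{i\kappa x}Z\to v_-$ as $x\to-\infty$ and $e^{-i\kappa x}\Xi\to v_+$ as $x\to+\infty$. They satisfy
\[
|e^{i\kappa x}Z(x)|\le Ce^{C\|\bB\|}w(\max(x,0)),\qquad |e^{-i\kappa x}\Xi(x)|\le Ce^{C\|\bB\|}w(\min(x,0)).
\]
Their product is
\begin{equation}\label{dyson}
\cW(\bB)=v_+v_-+\sum_{n\ge1}\int_{x_1<\dots<x_n}v_+\bB(dx_n)\cG(x_n-x_{n-1})\cdots\cG(x_2-x_1)\bB(dx_1)v_- ,
\end{equation}
and the $n$th term is bounded by $(C\|\bB\|)^n/n!$. The quantities $Z(x)$, $\Xi(x)$ and $\cW$ are entire functions of $\bB$. They are continuous in $k$ on the half disc $|k|\le1$, $\Im k\ge0$, and holomorphic in its interior. For $\bB$ and $\bD$ in bounded sets,
\begin{multline}\label{taylor}
\cW(\bB+\bD)=\cW(\bB)+\int\Xi(x+)\bD(dx)Z(x-)\\
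+\iint_{x<x'}\Xi(x'+)\bD(dx')\Phi(x',x)\bD(dx)Z(x-)+\cO(\|\bD\|^3),
\end{multline}
where $\Phi(x',x)$ is the propagator of the first equation in \eqref{sys} from $x+$ to $x'-$. The two integrals are bounded linear and quadratic forms in $\bD$. All constants are independent of $k$ and $\kappa$.
\end{lemma}

By Cauchy's estimates, $Z(0)$, $\Xi(0)$ and $\cW$ are Lipschitz on bounded sets of measures, uniformly in $k$. For the background we have $W_0=\lambda\cW(G(x/\eps)V_0)$.

The lemma places no restriction on the size of $\kappa$. So we may also apply it to $V_0$ without the rotation, with $\kappa=k$ and $\bB=\lambda^{-1}EV_0$. This gives, for $k>1$ and uniformly in $x$,
\begin{equation}\label{high}
\binom{f_\pm}{f_\pm'/k}=e^{\pm ikx}\binom1{\pm i}+\cO(1/k),\qquad g,\ t_0=1+\cO(1/k),\qquad K=\cO(1/k).
\end{equation}
In both regimes, for real $k$,
\begin{equation}\label{gbound}
|g(x)|+|g'(x)|\le Cw(x).
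\end{equation}

The Jost solutions need not be Lipschitz in $k$ at $k=0$ when only one moment is finite. The next lemma shows that their directions are. For $|k|\le1$, write $z(k,\bB)=Z(0)$, $\xi(k,\bB)=\Xi(0)^\top$ and $\cW(k,\bB)=\xi\cdot z$, the dot product being bilinear.

\begin{lemma}\label{lem:small}
For $|k|\le1$, $\Im k\ge0$ and $\bB$ in a bounded set,
\begin{equation}\label{detk}
|\det(z(0,\bB),z(k,\bB))|+|\det(\xi(0,\bB),\xi(k,\bB))|\le C|k| .
\end{equation}
If $V_0$ is not generic, then $W_0(k)=-ik/(\psi_+\psi_-)+o(k)$ as $k\to0$ in this half disc.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}.

\section{Homogenization in every Brillouin zone}\label{sec:homog}

\subsection{Two-scale functions}

Let $\cY$ be $L^1(\TT)$, $C(\TT)$ or $W^{1,1}(\TT)$, with matrix values. For functions $F:\RR\to\cY$ which are piecewise $W^{m,1}_{loc}$, define the spaces $\cX^m(\cY)$ and, for $m\ge1$, $\dX^m(\cY)$ by the norms
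\[
\|F\|_{\cX^m}=\sum_{l=0}^m\int w\,\|\partial_x^lF\|_\cY\,dx,\qquad
\|F\|_{\dX^m}=\Big(\int w\,\|F\|_\cY^2\,dx\Big)^{1/2}+\|\partial_xF\|_{\cX^{m-1}} .
\]
A function in $\dX^m$ is bounded together with its derivatives of order less than $m$. It has one-sided limits on $\Sigma$ and vanishes at infinity. The Leibniz rule and the Cauchy--Schwarz inequality give, for $m\ge1$,
\begin{equation}\label{alg}
\cX^m(\cY)\subset\dX^m(\cY),\qquad \dX^m(\cY)\cdot\dX^m(W^{1,1})\subset\cX^m(\cY).
\end{equation}

\begin{lemma}\label{lem:trace}
Let $\eps$ be small, and let $F$ belong to $\cX^1(L^1)$ or to $\cX^0(C)$. Then $\int w|F(x,x/\eps)|\,dx\le C\|F\|$, and $F(x,x/\eps)$ depends continuously on $\eps$ in $L^1(w\,dx)$. If $P\in\dX^1(W^{1,1})$, then $P(x,x/\eps)$ is piecewise absolutely continuous, with derivative $(\partial_xP+\eps^{-1}\partial_yP)(x,x/\eps)$.
\end{lemma}

\begin{proof}
The bound is obvious on $\cX^0(C)$. If $F\in\cX^1(L^1)$, then $F(\cdot,y)$ is piecewise absolutely continuous for almost every $y$, so the trace is defined almost everywhere. Cut $\RR\setminus\Sigma$ into intervals $I$ of length between $\eps$ and $2\eps$. On each of them,
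\[
\int_I|F(x,x/\eps)|\,dx\le2\eps\int_\TT\sup_I|F(\cdot,y)|\,dy\le2\int_I\big(\|F\|_{L^1}+2\eps\|\partial_xF\|_{L^1}\big)\,dx .
\]
Multiply by the weight and sum. The two notions of trace agree on the intersection of the spaces, by mollification in $y$. The other assertions hold for piecewise smooth, compactly supported functions, and follow by density.
\end{proof}

Let $S=\eps A$. For small $\eps$ its operator norm is at most $\pi/2$, so $\ad_S=[S,\cdot\,]$ has norm at most $\pi$. On mean-zero functions, $\partial_y^{-1}$ is convolution with $\frac12-y$, $0<y<1$, and has norm at most $\frac14$ on $L^1(\TT)$. Since $\pi<4$, the operator $L=\partial_y-\ad_S$ has the inverse
\begin{equation}\label{Linv}
L^{-1}=\sum_{n\ge0}\ad_S^n\,\partial_y^{-n-1}
\end{equation}
on mean-zero functions. It maps $L^1$ to $W^{1,1}$, is holomorphic in $S$ for $|S|<2$, and is bounded uniformly in $k$ and $\eps$. This is the reason our estimates pass through the Bragg resonances.

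\subsection{The bulk expansion}

Put $B(x,y)=(V_{reg}(x)+q(x,y))G(y)$. Starting from $P_0=I$, define for $0\le n\le N-1$
\begin{equation}\label{recursion}
M_n(x)=\int_\TT BP_n\,dy,\qquad P_{n+1}=L^{-1}\Big(BP_n-\partial_xP_n-\sum_{m=0}^nP_mM_{n-m}\Big).
\end{equation}
The argument of $L^{-1}$ has mean zero, because $P_1,\dots,P_n$ do.

By \eqref{qdecay}, $B\in\dX^N(L^1)$ with norm $\cO(1/\lambda)$. Also $M_0\in\cX^N$ with norm $\cO(1/\lambda)$. Indeed, $M_0=\lambda^{-1}V_{reg}E$ if $j=0$, while if $j\ne0$ then $w=1$ and $q$ is integrable. Induction, using \eqref{alg}, now gives for $n\ge1$
\begin{equation}\label{Pbounds}
\|P_n\|_{\dX^{N-n+1}(W^{1,1})}\le C/\lambda,\qquad \|M_n\|_{\cX^{N-n+1}}\le C/\lambda^2 .
\end{equation}
Let $P=\sum_{n=0}^N\eps^nP_n$ and $M=\sum_{n=0}^{N-1}\eps^nM_n$, and consider
\[
\cR=(A+B)P-P(A+M)-\partial_xP-\eps^{-1}\partial_yP=BP-PM-\partial_xP-\eps^{-1}LP .
\]
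The recursion cancels the coefficients of $\eps^0,\dots,\eps^{N-1}$, leaving
\begin{equation}\label{R}
\cR=\eps^N(BP_N-\partial_xP_N)-\sum_{\substack{1\le m\le N,\ 0\le l<N\\ m+l\ge N}}\eps^{m+l}P_mM_l .
\end{equation}
Here $BP_N\in\cX^1(L^1)$ and the other terms are in $\cX^0(C)$. By Lemma~\ref{lem:trace},
\begin{equation}\label{Rbound}
\int w\,|\cR(x,x/\eps)|\,dx\le C\eps^N/\lambda .
\end{equation}

\subsection{Interfaces and the effective problem}

Let $\cP(x)=P(x,x/\eps)$, and write $\cP_\pm(x)=\cP(x\pm)$. By \eqref{Pbounds}, $\cP=I+\cO(\eps/\lambda)$ uniformly, and $\cP\to I$ at infinity. The {\it effective problem} is \eqref{sys} with the measure
\begin{equation}\label{BN}
\bB_N=M\,dx+\cP_+^{-1}\Big(G(x/\eps)\,\cP_-\,\mu-\sum_{a\in\Sigma}[\cP]_a\,\delta_a\Big),\qquad W_N^\eff(k)=\lambda\,\cW(\bB_N).
\end{equation}

\begin{proposition}\label{prop:eff}
For small $\eps$, the Jost solutions $f^\eps_\pm$ exist and are unique in both regimes, including at $k=0$. One has $W^\eps=\lambda\cW(\bB^\eps)$, where
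\[
\bB^\eps=\bB_N+\cP^{-1}\cR(x,x/\eps)\,dx,\qquad \|\bB_N\|\le C/\lambda,\qquad\|\bB^\eps-\bB_N\|\le C\eps^N/\lambda .
\]
In the regime $|k|\le1$, both measures extend holomorphically to $|k|<2$. There they satisfy the same bounds, and $\|\bB_N-EV_0\|\le C\eps$.
\end{proposition}

\begin{proof}
Let $\mathbf V=A\,dx+G(x/\eps)V^\eps$. In \eqref{rot}, substitute $Z=\cP\widetilde Z$ and $\Xi=\widetilde\Xi\cP^{-1}$. By the product rule for functions of bounded variation, $\widetilde Z$ and $\widetilde\Xi$ solve \eqref{sys} with $A\,dx+\bB$ replaced by $\cP_+^{-1}(\mathbf V\cP_--d\cP)$. By Lemma~\ref{lem:trace} and the definition of $\cR$,
\[
d\cP=\big((A+B)P-P(A+M)-\cR\big)(x,x/\eps)\,dx+\sum_a[\cP]_a\delta_a .
\]
Hence $\cP_+^{-1}(\mathbf V\cP_--d\cP)=A\,dx+\bB^\eps$. The substitution preserves the product $\Xi Z$ and the conditions at infinity, so Lemma~\ref{lem:jost} gives the first assertions. The bounds follow from \eqref{Pbounds} and \eqref{Rbound}.

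For $|k|\le1$, the construction depends on $k$ only through $S$, which is a polynomial in $k$ of size $\cO(\eps)$ on $|k|<2$. Moreover $G=E$ and $M_0=V_{reg}E$. This gives the last assertion.
\end{proof}

\section{Analysis of the scattering problem}\label{sec:rigorous}

\subsection{Expansion to all orders}

Estimate \eqref{WN} follows from Proposition~\ref{prop:eff} and the Lipschitz continuity of $\cW$. Together with \eqref{unit}, it gives \eqref{tN} for $|k|>1$. For $|k|\le1$ we have $W^\eps=W_0+\cO(\eps)$. If $V_0$ is generic, $W_0$ is continuous and has no zeros on $[-1,1]$, so \eqref{tN} holds there too. The non-generic case is treated in the next subsection.

\begin{proof}[Proof of Corollary~\ref{cor:series}]
By symmetry we may assume $k>0$. Fix $j$ and $\kappa$, and replace the phases $a/\eps$ in \eqref{BN} by a fixed $\theta\in\TT^\Omega$. Then $\bB_N$ depends on $\eps$ only through explicit powers, through $S=\eps A$ and, if $j\ge1$, through $1/\lambda=\eps/(\pi j+\eps\kappa)$.

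It follows that $\cW(\bB_N)$ extends to a bounded holomorphic function of $\eps$ in a disc about $0$. The disc and the bound are uniform in $j$, $\theta$ and bounded $\kappa$, and the function is continuous in $\theta$. At $\eps=0$ it equals $W_0(\kappa)/\lambda$ if $j=0$, and $-2i$ if $j\ge1$. These values are bounded away from zero in the stated range. By \eqref{WN}, $t^\eps=-2i(k/\lambda)/\cW(\bB_N)+\cO(\eps^N)$, and Taylor's formula concludes the proof.
\end{proof}

\subsection{Small wave numbers}\label{sec:small}

Let $0<|k|\le1$ and $\Im k\ge0$. The vectors $z_*=z(0,EV_0)$ and $\xi_*=\xi(0,EV_0)$ are real and nonzero. For $(\bB,\bD)$ in a small ball about $(EV_0,0)$, set
\[
z_k=z(k,\bB+k\bD),\qquad \xi_k=\xi(k,\bB+k\bD),\qquad z_0=z(0,\bB),\qquad\xi_0=\xi(0,\bB),
\]
and define $\alpha,\beta$ by
\begin{equation}\label{ab}
\alpha=\frac{(z_*\cdot z_k)(\xi_*\cdot\xi_k)}{(z_*\cdot z_0)(\xi_*\cdot\xi_0)},\qquad \cW(k,\bB+k\bD)=\alpha\,\cW(0,\bB)+k\beta .
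\end{equation}
With $(p_1,p_2)^\perp=(-p_2,p_1)$, we have
\[
z_k=\frac{z_*\cdot z_k}{z_*\cdot z_0}\,z_0+\frac{\det(z_0,z_k)}{z_*\cdot z_0}\,z_*^\perp ,
\]
and likewise for $\xi_k$. Since $z_k=z(k,\bB)+\cO(k)$, estimate \eqref{detk} shows that the last term is $\cO(k)$. Taking the product $\xi_k\cdot z_k$, we see that $\beta$ is bounded uniformly in $k$, as is $\alpha$. Both are holomorphic in $(\bB,\bD)$. They are therefore Lipschitz on a smaller ball, uniformly in $k$.

Let $(\alpha^\eps,\beta^\eps)$ be their values at
\[
\bB=\bB^\eps|_{k=0},\qquad \bD=k^{-1}\big(\bB^\eps-\bB^\eps|_{k=0}\big).
\]
Define $(\alpha_N,\beta_N)$ in the same way from $\bB_N$, and let $(\alpha_*,\beta_*)$ be the values at $(EV_0,0)$. Proposition~\ref{prop:eff} and Cauchy's estimates in $k$ give
\begin{equation}\label{abest}
|\alpha^\eps-\alpha_N|+|\beta^\eps-\beta_N|\le C\eps^N,\qquad |\alpha^\eps-\alpha_*|+|\beta^\eps-\beta_*|\le C\eps .
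\end{equation}
By \eqref{ab},
\begin{equation}\label{Wab}
W^\eps(k)=\alpha^\eps\omega_\eps+k\beta^\eps,
\end{equation}
while the denominator in \eqref{teff} equals $\alpha_N\omega_\eps+k\beta_N$. The two differ by at most $C\eps^N(|\omega_\eps|+|k|)$. To finish the proof of \eqref{tN}, it remains to show that
\begin{equation}\label{lower}
|k|+|\omega_\eps|\le C\,|W^\eps(k)|\qquad\text{for real }k\ne0 .
\end{equation}
Since $\alpha_*\to1$ as $k\to0$, there is $k_1>0$ such that $|\alpha^\eps|\ge\frac12$ for $|k|\le k_1$ and small $\eps$. For such $k$, \eqref{Wab} gives $|\omega_\eps|\le2|W^\eps|+C|k|$, and \eqref{lower} follows from \eqref{unit}. For $|k|\ge k_1$ it follows directly from \eqref{unit}, as $\omega_\eps$ is bounded. This proves Theorem~\ref{thm:all}.\qed

\subsection{Completion of the proof of Theorem~\ref{thm:two}}\label{sec:two}

We use section~\ref{sec:homog} with $N=2$, $V_{reg}=0$ and $\mu=V_0$.

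\medskip
\noindent{\bf The first zone, $j=0$.} Here $\eps\lambda\le\pi/2$, $B=\lambda^{-1}qE$ and $M_0=0$. We use the identities
\[
E^2=0,\qquad ET=E=-TE,\qquad \ad_SE=\eps\lambda T,\qquad |S|\le\eps\lambda .
\]
By \eqref{Linv},
\[
P_1=\lambda^{-1}q^{(1)}E+\eps\,QT+X,\qquad X=\lambda^{-1}\ad_S^2L^{-1}(QE)=\cO(\eps^2\lambda)\quad\text{in }\dX^2 .
\]
Since $X$ lies in the range of $\ad_A$, it satisfies $v_+Xv_-=0$. Next, $BP_1=\eps\lambda^{-1}qQE+\cO(\eps^2)$, and $\int_\TT qQ\,dy=-\Lambda$. The recursion therefore gives, in $\cX^1$,
\[
M_1=-\eps\lambda^{-1}\Lambda E+\cO(\eps^2),\qquad P_2=-\lambda^{-1}\partial_xQ\,E+\cO(\eps),\qquad BP_2=\cO(\eps).
\]
By \eqref{R}, the trace of $\cR$ is that of $\eps^2\lambda^{-1}\partial_x^2Q\,E$, up to $\cO(\eps^3)$.

From now on, two-scale functions are evaluated at $(x,x/\eps)$, and $Q_\pm$ are the one-sided limits of $Q$. With $\sigma=\eps q^{(1)}-\eps^2\partial_xQ$, we have
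\[
\cP^{\pm1}=I\pm\big(\lambda^{-1}\sigma E+\eps^2QT+\eps X\big)+\cO(\eps^3),\qquad \eps X=\cO(\eps^3\lambda)=\cO(\eps^2).
\]
Consequently
\begin{align*}
\lambda^{-1}\cP_+^{-1}E\cP_-&=\lambda^{-1}\big(1+\eps^2(Q_++Q_-)\big)E+\cO(\eps^3),\\
\cP_+^{-1}[\cP]_a&=\lambda^{-1}[\sigma]_aE+\eps^2[Q]_aT+\eps[X]_a+\cO(\eps^3).
\end{align*}
Thus $\bB^\eps=\lambda^{-1}EV_0+\bD$, where, up to a measure of norm $\cO(\eps^3)$,
\begin{equation}\label{D}
\bD=\frac E\lambda\Big\{\eps^2(\partial_x^2Q-\Lambda)\,dx+\eps^2(Q_++Q_-)V_0-\sum_a[\sigma]_a\delta_a\Big\}-\sum_a\big(\eps^2[Q]_aT+\eps[X]_a\big)\delta_a .
\end{equation}

Apply \eqref{taylor} at $\lambda^{-1}EV_0$, for which $Z=(f_-,f_-'/\lambda)^\top$ and $\Xi=(-f_+'/\lambda,f_+)$. Then
\[
\Xi(x+)EZ(x-)=g(x),\qquad \lambda\,\Xi(a+)TZ(a-)=-\tfrac12\big(g'(a+)+g'(a-)\big).
\]
The second identity uses $[f_\pm']_a=V_0(\{a\})f_\pm(a)$, which also gives $[g']_a=2V_0(\{a\})g(a)$. The term containing $X$ is negligible:
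\[
\lambda\,\Xi(a+)\,\eps[X]_a\,Z(a-)=\cO(\eps|[X]_a|)=\cO(\eps^3\lambda).
\]
This is trivial for $\lambda=1$. For $\lambda>1$ it follows from \eqref{high} and $v_+Xv_-=0$.

Since $-[\sigma]_a=\eps\gamma_a+\eps^2[\partial_xQ]_a$, the atom of $\bD$ at $a\in\Sigma$ contributes to $\lambda$ times the linear term of \eqref{taylor} the amount
\[
\eps\gamma_ag(a)+\eps^2\Big\{[\partial_xQ]_a\,g(a)+\frac{Q_++Q_-}2[g']_a+[Q]_a\frac{g'(a+)+g'(a-)}2\Big\}+\cO(\eps^3\lambda).
\]
The expression in braces is $[\partial_x(Q(\cdot,a/\eps)g)]_a$.

In the quadratic term of \eqref{taylor} we may replace $\bD$ by $\eps\lambda^{-1}E\sum_a\gamma_a\delta_a$, since the difference has norm $\cO(\eps^2)$. The upper right entry of $\Phi(a',a)$ is $\lambda K(a,a')$, so this produces the last sum in $W_2^\eps$. Altogether,
\[
W^\eps=W_0+\eps W_1^\eps+\eps^2W_2^\eps+\eps^2\cE_\eps+\cO(\eps^3\lambda),\qquad \cE_\eps=\int\partial_x^2Q(x,x/\eps)\,g(x)\,dx .
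\]

By \eqref{gbound}, $|\cE_\eps|\le C\|\partial_x^2q\|_{\cX^0}$. If $\partial_x^2q\in\cX^1$, we write
\[
\partial_x^2Q(x,x/\eps)=\eps\frac d{dx}\big(\partial_x^2q^{(3)}(x,x/\eps)\big)-\eps\,\partial_x^3q^{(3)}(x,x/\eps)
\]
and integrate by parts, to obtain $|\cE_\eps|\le C\eps\|\partial_x^2q\|_{\cX^1}$. Both bounds are uniform in $k$. Hence $\cE_\eps=\cO(\eps)$ under {\bf(V$_3$)} and, by density, $\cE_\eps=o(1)$ under {\bf(V$_2$)}. This proves \eqref{Wexp} for $j=0$.

In the setting of Remark~\ref{rem:DW}, cut $\partial_x^2q$ off smoothly at $|x|\sim r$. The two bounds give $\cE_\eps=\cO(\eps r^2+r^{-2/3})$, which is $\cO(\eps^{1/4})$ for $r=\eps^{-3/8}$.

\medskip
\noindent{\bf The higher zones, $j\ge1$.} Now $\lambda=k\ge\pi/(2\eps)$. By \eqref{Pbounds} and \eqref{Rbound},
\[
\bB^\eps=M_0\,dx+G(x/\eps)V_0-\eps\sum_a[P_1(\cdot,a/\eps)]_a\,\delta_a+\cO(\eps^3).
\]
The first two terms are $\cO(\eps)$ and the sum is $\cO(\eps^2)$. So only the terms $n\le2$ of \eqref{dyson} matter, and the sum matters only for $n=1$. Direct computation gives
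\[
\cG(\tau)=\frac{e^{2i\kappa\tau}\,\overline{v_-}\,\overline{v_+}-v_-v_+}{2i},\qquad v_+Gv_-=\frac1k,\qquad v_+G\,\overline{v_-}=\overline{\overline{v_+}\,Gv_-}=\frac{e^{2\pi ijy}}k .
\]
Hence $v_+M_0v_-=0$, $\overline{v_+}M_0v_-=q_j/k$ and $v_+M_0\overline{v_-}=\overline{q_j}/k$. Multiplying $LP_1=B-M_0$ by $v_+$ on the left and $v_-$ on the right, we also get $v_+P_1v_-=q^{(1)}/k$. Substitution in \eqref{dyson} yields
\begin{multline*}
W^\eps=-2ik+V_0(\RR)+\eps\sum_a\gamma_a\\
+\frac1{2ik}\iint_{x<x'}\Big\{e^{2ik(x'-x)}(V_0+b)(dx)\,(V_0+\overline b)(dx')-V_0(dx)V_0(dx')\Big\}+\cO(\eps^3k).
\end{multline*}
The same formula with $q=0$ holds for $W_0$. Subtracting,
\[
W^\eps=W_0+\eps\sum_a\gamma_a+\frac{\Br^\eps}{2ik}+\cO(\eps^3k).
\]
By \eqref{high} and \eqref{gbound}, $W_1^\eps=\sum_a\gamma_a+\cO(1/k)$ and $W_2^\eps=\cO(1)$. Since $\eps/k$ and $\eps^2$ are both $\cO(\eps^3k)$, this proves \eqref{Wexp}.

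\medskip
\noindent{\bf The transmission coefficient.} In the range of $k$ stated in the theorem, $|W_0|\ge c\jb k$. Hence $d=(W^\eps-W_0)/W_0=\eps W_1^\eps/W_0+\cO(\eps^2)$, and
\[
t^\eps=t_0\big(1-d+\eps^2(W_1^\eps/W_0)^2\big)+\cO(\eps^3).
\]
As $-t_0/W_0=t_0^2/(2ik)$, the term $W_1^\eps$ and the first three terms of $W_2^\eps$ give $t_1^\eps$, $t_2^{hom}$ and $t_2^{sing}$. The Bragg term is $-t_0^2\Br^\eps/(4k^2)$, and in it $t_0^2=1+\cO(\eps)$. Finally, $W_0K(a,a')=f_+(a)f_-(a')-f_-(a)f_+(a')$, so that
\[
\frac{(W_1^\eps)^2}{W_0}-\sum_{a<a'}\gamma_a\gamma_{a'}f_-(a)K(a,a')f_+(a')=\sum_{a,a'}\gamma_a\gamma_{a'}f_-(a)R(a,a')f_+(a').
\]
Multiplied by $t_0/W_0$, this is $t_2^{int}$. The proof of Theorem~\ref{thm:two} is complete.\qed

\subsection{Proof of Theorem~\ref{thm:threshold}}

At $k=0$ we have $f_\pm=\psi/\psi_\pm$, so \eqref{rho} follows from \eqref{Wexp}. Let $c=1/(\psi_+\psi_-)$, so that $\omega_\eps=-c\rho_\eps$. By Lemma~\ref{lem:small}, $\beta_*=W_0(k)/k\to-ic$ as $k\to0$, and $t_0(0)=2/c$. By \eqref{abest} and \eqref{Wab}, for every $\eta>0$ there is $k_\eta>0$ such that, for small $\eps$,
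\begin{equation}\label{key}
\Big|\frac{W^\eps(k)}{-ic}-(k-i\rho_\eps)\Big|\le\eta\,(|k|+|\rho_\eps|),\qquad |k|\le k_\eta,\quad\Im k\ge0 .
\end{equation}

(i) For real $k$, $|k-i\rho_\eps|\ge(|k|+|\rho_\eps|)/\sqrt2$. After decreasing $k_\eta$, \eqref{key} therefore gives the stated formula for $|k|\le k_\eta$, with relative error $\cO(\eta)$. For $|k|\ge k_\eta$, both $t^\eps/t_0$ and $k/(k-i\rho_\eps)$ tend to $1$ uniformly.

(ii) The negative eigenvalues of $H_\eps$ are the squares of the zeros of $W^\eps$ in $\Im k>0$. Take $\eta=1/10$ and $\delta=k_\eta^2$. If $\rho_\eps\le0$, then $|k-i\rho_\eps|\ge(|k|+|\rho_\eps|)/\sqrt2$ for $\Im k>0$, and \eqref{key} excludes zeros.

If $\rho_\eps>0$, then by \eqref{key} any zero with $|k|\le k_\eta$ satisfies $|k-i\rho_\eps|\le2\eta\rho_\eps/(1-\eta)<\rho_\eps/2$. On the circle $|k-i\rho_\eps|=\rho_\eps/2$, the right side of \eqref{key} is at most $\rho_\eps/4$. By Rouch\'e's theorem there is exactly one zero. Using \eqref{key} with arbitrarily small $\eta$, we see that it equals $i\rho_\eps(1+o(1))$.

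(iii) The function $\Gamma$ is continuous and almost periodic, and it has mean zero because $0\notin\Sigma$. Since $\Gamma\not\equiv0$, we have $\liminf_{\tau\to\infty}\Gamma<0<\limsup_{\tau\to\infty}\Gamma$. By \eqref{rho}, $\rho_\eps$ takes both signs for arbitrarily small $\eps$.

At $k=0$, the measure $\bB^\eps$ is continuous in $\eps$, by Lemma~\ref{lem:trace} and dominated convergence. So $\rho_\eps$ is continuous, and it vanishes along a sequence $\eps_n\to0$. Finally, by (i),
\[
\sup_{k\ne0}|t^\eps-t_0|=\sup_{k\ne0}\frac{|t_0(k)|\,|\rho_\eps|}{|k-i\rho_\eps|}+o(1).
\]
The supremum on the right is zero when $\rho_\eps=0$. It tends to $|t_0(0)|$ as $\rho_\eps\to0$ through nonzero values, because $t_0$ is bounded and continuous at $0$.\qed

\appendix
\section{Jost solutions for measure coefficients}\label{app}

Let $\Pi$ be the matrix which exchanges the two coordinates. Then $\Pi A^\top\Pi=A$ and $\Pi v_+^\top=v_-$. So $\Pi\,\Xi(-x)^\top$, made right continuous, solves the first equation in \eqref{sys} for the reflection of $\Pi\bB^\top\Pi$. It therefore suffices to estimate $Z$.

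\begin{proof}[Proof of Lemma~\ref{lem:jost}]
We claim that $Y=e^{i\kappa x}Z$ has the required properties if and only if it is bounded near $-\infty$ and solves
\begin{equation}\label{volterra}
Y(x)=v_-+\int_{(-\infty,x]}\cG(x-x')\,\bB(dx')\,Y(x'-).
\end{equation}
Sufficiency is immediate. For necessity, apply variation of constants on $(x_0,x]$ and let $x_0\to-\infty$. We need $\cG(x-x_0)(Y(x_0)-v_-)\to0$. If $k\ne0$, this holds because $\cG$ is bounded on $[0,\infty)$. If $k=0$, it holds because $|Z_2(x_0)|\le C|\bB|((-\infty,x_0])=o(1/|x_0|)$.

For $x<x'$ we have $w(x'-x)\le2\,w(\min(x,0))\,w(\max(x',0))$. Hence, for $x_1<\dots<x_n\le x$,
\[
w(x-x_n)\prod_{i<n}w(x_{i+1}-x_i)\le2^n\,w(\max(x,0))\prod_{i\le n}w(x_i).
\]
By \eqref{Gfacts}, the $n$th iterate of \eqref{volterra} is bounded by $w(\max(x,0))(C\|\bB\|)^n/n!$. This gives existence, uniqueness, the bounds, and holomorphy in $\bB$. The statements about $k$ follow by dominated convergence.

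Multiplying the series for $\Xi(0)$ and $Z(0)$, and using \eqref{Gfacts} and $\cG(\tau+\tau')=\cG(\tau)\cG(\tau')$, we obtain \eqref{dyson}. To obtain \eqref{taylor}, insert $\bB+\bD$ in this absolutely convergent series and group the terms by the number of factors $\bD$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $Z$ and $Z^0$ be the solutions for wave numbers $k$ and $0$, with the same $\bB$. They are bounded on $x\le0$. The row $(ik,1)$ annihilates $v_-$ and satisfies $(ik,1)A=ik\,(ik,1)$. So \eqref{volterra} gives
\begin{equation}\label{tail}
|Z_2+ikZ_1|+|Z_2^0|\le C\,|\bB|((-\infty,x]),\qquad x\le0 .
\end{equation}
The integral of the right side over $x\le0$ is at most $C\|\bB\|$.

The function $\Delta=\det(Z^0,Z)$ satisfies
\[
d\Delta=\Delta(x-)\,\ell-k^2Z_1^0Z_1\,dx,\qquad \ell=\operatorname{tr}\bB+\sum_x\det\bB(\{x\})\,\delta_x .
\]
Also $d(Z_1^0Z_1)=(Z_2^0Z_1+Z_1^0Z_2)\,dx$, up to a measure bounded by $C|\bB|$. Therefore $D=\Delta+ikZ_1^0Z_1$ satisfies
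\begin{equation}\label{Deq}
dD=D(x-)\,\ell+ik\big\{Z_2^0Z_1+Z_1^0(Z_2+ikZ_1)\big\}\,dx+k\,\varrho,\qquad|\varrho|\le C|\bB| .
\end{equation}
By \eqref{tail}, $D$ vanishes at $-\infty$ and the expression in braces is integrable. Gronwall's inequality gives $|D(0)|\le C|k|$, which proves \eqref{detk}.

If $\bB=EV_0$, then $\ell=\varrho=0$ and $(Z_1^0)'=Z_2^0$. Dominated convergence in \eqref{Deq} gives
\[
\frac{D(0)}{ik}\longrightarrow\int_{-\infty}^02Z_1^0Z_2^0\,dx=Z_1^0(0)^2-1,
\]
so that $\Delta(0)=-ik+o(k)$. Write $F_\pm(k)=(f_\pm,f_\pm')^\top$ at $x=0+$. This computation and its reflection show that $\det(F_\pm(0),F_\pm(k))=\pm ik+o(k)$.

In the non-generic case, $F_-(0)=\nu F_+(0)$ with $\nu=\psi_+/\psi_-$. Choose a vector $p$ with $\det(F_+(0),p)=1$. Then
\[
F_+(k)=(1+o(1))F_+(0)+(ik+o(k))\,p,\qquad F_-(k)=(\nu+o(1))F_+(0)+(-ik/\nu+o(k))\,p .
\]
Hence $W_0(k)=\det(F_+(k),F_-(k))=-ik(\nu+1/\nu)+o(k)$, and $\nu+1/\nu=1/(\psi_+\psi_-)$.
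\end{proof}

\end{document}
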